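\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\dy}{\;\mathrm{d}y}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\begin{document}

\title{Degree bounds for quasiconformal extension fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pankka and Rajala which bounds the
energy of a quasiconformal extension field from below by the topological
degree. The proof combines the Helmholtz decomposition with a reflection in a
sphere. It also covers the borderline integrability exponent, and gives a
constant independent of the annulus.
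\end{abstract}

\maketitle

\section{Introduction}

Suppose that a mapping is prescribed on the two complementary components of an
annulus in $\R^n$, and that we wish to fill in the annulus with bounded
distortion. For quasiconformal embeddings this is the subject of Sullivan's
annulus theorem \cite{Sullivan}; see also Tukia and V\"ais\"al\"a \cite{TV}.
For mappings that need not be injective, the degree is an obstruction. If the
outer mapping is the identity and the inner mapping has degree at least two at
some point, then no extension with non-negative Jacobian exists.

Pankka and Rajala \cite{PR} made this obstruction quantitative. They extend the
differential instead of the mapping, and show that a quasiconformal extension
field must be far from closed when the inner mapping has much excess degree.
The purpose of this note is to give a simpler proof of their estimate.

We follow the terminology of \cite{PR}. Let $B^n(r)$ be the open ball of radius
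$r$ centered at the origin, $S^{n-1}(r)$ its boundary, and
$A(r,R)=B^n(R)\setminus \bar B^n(r)$. A \emph{frame} is an $n$-tuple
$\rho=(\rho_1,\ldots,\rho_n)$ of measurable $1$-forms
$\rho_k=\sum_j\rho_{kj}\,dx_j$ on $\R^n$, which we identify with the matrix
field $(\rho_{kj})$. It is a \emph{$W^\loc_{p,q}$-frame} if $\rho\in L^p_\loc$
and the distributional exterior derivative $d\rho=(d\rho_1,\ldots,d\rho_n)$ is
in $L^q_\loc$. Given $K\ge 1$, we say that $\rho$ \emph{$K$-quasiconformally
connects $df_0$ and $dx=(dx_1,\ldots,dx_n)$ in $A(r,R)$} if $\rho=df_0$ in
$B^n(r)$, $\rho=dx$ outside $\bar B^n(R)$, and
\begin{equation}
\label{eq:QC}
\tag{QC}
|\rho|^n\le K\det\rho
\end{equation}
almost everywhere in $A(r,R)$. Here $|\cdot|$ is the operator norm.

\begin{thm}
\label{thm:main}
Let $n\ge 3$ and $0<r<R<\infty$, and let $f_0\in W^{1,n}_\loc(\R^n,\R^n)$ be
continuous. If a $W^\loc_{n,n/2}$-frame $\rho$ $K$-quasiconformally connects
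$df_0$ and $dx$ in $A(r,R)$, then
\begin{equation}
\label{eq:main}
\int_{\R^n\setminus f_0S^{n-1}(r)}\max\{\deg(y,f_0,B^n(r))-1,0\}\dy
\le CK^{n-1}\norm{d\rho}_{n/2}^n,
\end{equation}
where $C=C(n)>0$.
\end{thm}

The main theorem of Pankka and Rajala \cite[Theorem 1.1]{PR} is the case where
$R=2r$ and $\rho\in L^p_\loc$ for some $p>n$, with a constant $C(n,K)$. Their
integral is written over $\R^n$. This makes no difference: the set
$f_0S^{n-1}(r)$, on which the degree is undefined, then has measure zero,
because $f_0|\bar B^n(r)$ extends to a continuous $W^{1,p}$-mapping of $\R^n$
and such mappings take null sets to null sets \cite{MM}. The minimization
problem also studied in \cite{PR} is not considered here.

The plan of the proof comes from \cite{PR}: one finds a mapping whose
differential is close to $\rho$, and shows that it cannot lose much degree
outside $B^n(r)$. In \cite{PR} this mapping is given by the averaged Poincar\'e
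homotopy operator of Iwaniec and Lutoborski \cite{IL}, and most of the work goes
into controlling it outside the annulus. Small energies are handled by a
continuity estimate and an analysis of the mapping on an outer sphere
\cite[Lemmas 5.1 and 6.1]{PR}, and large energies by the isoperimetric
inequality \cite[Lemma 3.1]{PR}.

We choose the mapping differently. It equals $f_0$ in $B^n(r)$ and stays at a
bounded distance from the identity near infinity. Its degree on large balls is
therefore one, whatever the energy, and none of those three lemmas is needed.
The tools are classical. In particular, replacing a matrix field by the gradient
part of its Helmholtz decomposition is a familiar step in rigidity estimates for
incompatible fields; see Conti and Garroni \cite{CG} and the references there.
Our Lemma \ref{lem:matrix} is a pointwise counterpart of the absorption argument
in \cite[Proposition 4.1]{PR}.

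Section \ref{sec:preli} recalls the two results that we use without proof, the
Hardy--Littlewood--Sobolev inequality and the degree formula for smooth
mappings. We construct the mapping in Section \ref{sec:potential} and estimate
its degree in Section \ref{sec:proof}.

\section{Preliminaries}
\label{sec:preli}

We write $\norm{\cdot}_{p,E}$ for the $L^p$-norm over $E$, and omit $E$ when
$E=\R^n$. The Jacobian of a mapping $f$ is $J_f=\det df$. The letter $C$ stands
for constants depending only on $n$. For $n\ge 3$ and $h\in L^{n/2}(\R^n)$, the
Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{Stein} states
that
\begin{equation}
\label{eq:HLS}
\norm{\,|x|^{1-n}*h\,}_n\le C\norm{h}_{n/2}.
\end{equation}

\subsection{Topological degree}

Let $B$ be a ball, $f$ a mapping into $\R^n$ that is continuous on $\partial B$,
and $y\notin f\partial B$. Then $\deg(y,f,B)$ is the degree of
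$(f-y)/|f-y|\colon\partial B\to S^{n-1}$. It is locally constant in $y$ and
invariant under homotopies of $f|\partial B$ that omit $y$. If
$f\colon\R^n\to\R^n$ is smooth, then
\begin{equation}
\label{eq:cov}
\int_B \eta(f)J_f=\int_{\R^n}\eta(y)\deg(y,f,B)\dy
\end{equation}
for every continuous function $\eta$ with compact support in
$\R^n\setminus f\partial B$; see e.g.\ \cite{FG}. We include the standard
extension to Sobolev mappings.

\begin{lem}
\label{lem:cov}
Formula \eqref{eq:cov} holds for every $f\in W^{1,n}_\loc(\R^n,\R^n)$ that is
continuous in a neighborhood of $\partial B$.
\end{lem}

\begin{proof}
The mollifications $f_j$ of $f$ converge to $f$ in $W^{1,n}(B)$, almost
everywhere, and uniformly on $\partial B$. Hence $J_{f_j}\to J_f$ in $L^1(B)$,
and $\eta(f_j)\to\eta(f)$ boundedly almost everywhere. For large $j$, the set
$\spt\eta$ misses $f_j\partial B$, and $\deg(\cdot,f_j,B)=\deg(\cdot,f,B)$ on
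it. Apply \eqref{eq:cov} to $f_j$ and let $j\to\infty$.
\end{proof}

\section{Helmholtz decomposition and reflection}
\label{sec:potential}

In this section we approximate $\rho$ by the differential of an extension of
$f_0|B^n(r)$. Condition \eqref{eq:QC} plays no role in the construction.

\begin{prop}
\label{prop:potential}
Let $f_0$ and $\rho$ be as in Theorem \ref{thm:main}. Then there is a mapping
$f\in W^{1,n}_\loc(\R^n,\R^n)$ such that $f=f_0$ in $B^n(r)$, $f-\id$ is
continuous and bounded in $\{|x|>2R\}$, and
\begin{equation}
\label{eq:approx}
\norm{df-\rho}_n\le C\norm{d\rho}_{n/2}.
\end{equation}
\end{prop}

\begin{proof}
The frame $\omega=\rho-dx$ is in $L^n$ and is supported in $\bar B^n(R)$. Its
exterior derivative $d\omega=d\rho$ is in $L^{n/2}$ and vanishes almost
everywhere outside $A(r,R)$. Let $\Gamma_i(x)=x_i/(|S^{n-1}|\,|x|^n)$, so that
$\sum_i\partial_i\Gamma_i=\delta_0$, and set
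\[
u_k=\sum_{i=1}^n\Gamma_i*\omega_{ki},\qquad
\sigma_{kj}=\sum_{i=1}^n\Gamma_i*(\partial_i\omega_{kj}-\partial_j\omega_{ki}).
\]
Since $\omega$ has compact support, we have
$\partial_ju_k+\sigma_{kj}=\sum_i\partial_i\Gamma_i*\omega_{kj}=\omega_{kj}$ in
the sense of distributions. The functions
$\partial_i\omega_{kj}-\partial_j\omega_{ki}$ are the coefficients of $d\rho_k$.
Thus, by \eqref{eq:HLS},
\begin{equation}
\label{eq:helmholtz}
\rho=dx+du+\sigma\qquad\text{and}\qquad
\norm{\sigma}_n\le C\norm{d\rho}_{n/2}.
\end{equation}
In particular, $u\in W^{1,n}_\loc(\R^n,\R^n)$.

In $B^n(r)$ we define $v=f_0-\id-u$, so that $dv=\sigma$ there. Outside $B^n(r)$
we define $v$ by reflection:
\[
v(x)=v(\iota(x)),\qquad \iota(x)=r^2x/|x|^2.
\]
The inversion $\iota$ fixes $S^{n-1}(r)$ pointwise, so the traces from the two
sides agree and $v\in W^{1,n}_\loc(\R^n,\R^n)$. Since $\iota$ is conformal,
$|d(v\circ\iota)|^n=(|dv|^n\circ\iota)\,|J_\iota|$, and hence
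\begin{equation}
\label{eq:reflection}
\norm{dv}_{n,\R^n\setminus B^n(r)}=\norm{dv}_{n,B^n(r)}\le\norm{\sigma}_n.
\end{equation}

We take
\[
f=\id+u+v.
\]
Then $f=f_0$ in $B^n(r)$. The difference $df-\rho=dv-\sigma$ vanishes in
$B^n(r)$, so \eqref{eq:reflection} gives $\norm{df-\rho}_n\le 2\norm{\sigma}_n$.
This proves \eqref{eq:approx}.

Finally, the kernels $\Gamma_i$ are bounded and continuous outside any
neighborhood of the origin. In view of the supports of $\omega$ and $d\rho$, it
follows that $u$ is continuous and bounded in $\{|x|>2R\}$, and that $\sigma$ is
bounded in $B^n(r/2)$. Thus $v$ is Lipschitz in $B^n(r/2)$. As $\iota$ maps
$\{|x|>2R\}$ into this ball, $f-\id=u+v$ is continuous and bounded in
$\{|x|>2R\}$.
\end{proof}

\section{Negative Jacobians and proof of Theorem \ref{thm:main}}
\label{sec:proof}

Quasiconformality enters only through the following fact about matrices.

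\begin{lem}
\label{lem:matrix}
Let $M$ and $N$ be real $(n\times n)$-matrices with $|M|^n\le K\det M$. Then
\[
-\det N\le (1+K)^{n-1}|N-M|^n.
\]
\end{lem}

\begin{proof}
We may assume that $\det N<0$. Set $\delta=|N-M|$. Since $\det M\ge 0$, some
matrix $P$ on the segment from $M$ to $N$ is singular. Choose a unit vector $e$
with $Pe=0$. Then $|Me|\le\delta$ and $|Ne|\le\delta$. Hadamard's inequality, in
an orthonormal basis containing $e$, gives $|\det X|\le |Xe|\,|X|^{n-1}$ for
every matrix $X$. With $X=M$ we obtain $|M|^n\le K\delta|M|^{n-1}$, so
$|M|\le K\delta$ and $|N|\le(1+K)\delta$. The claim follows by taking $X=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be the mapping of Proposition \ref{prop:potential}. The frame $dx$ also
satisfies \eqref{eq:QC}, so Lemma \ref{lem:matrix} yields
\begin{equation}
\label{eq:negative}
-J_f\le(1+K)^{n-1}|df-\rho|^n\quad\text{a.e.\ in }\R^n\setminus B^n(r).
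\end{equation}

Consider the open set
\[
U=\{y\in\R^n\setminus f_0S^{n-1}(r)\colon \deg(y,f_0,B^n(r))\ge 2\},
\]
and let $\eta\colon\R^n\to[0,1]$ be continuous with compact support in $U$. Since
$f-\id$ is bounded near infinity, we can fix $t>2R$ so large that the linear
homotopy from $\id$ to $f$ on $S^{n-1}(t)$ omits $\spt\eta$. Then
$\deg(y,f,B^n(t))=1$ for all $y\in\spt\eta$. We apply Lemma \ref{lem:cov} to
$f_0$ in $B^n(r)$ and to $f$ in $B^n(t)$. Using $f=f_0$ in $B^n(r)$, and then
\eqref{eq:negative} and \eqref{eq:approx}, we obtain
\begin{align*}
\int_U\eta(y)\bigl(\deg(y,f_0,B^n(r))-1\bigr)\dy
&=\int_{B^n(r)}\eta(f_0)J_{f_0}-\int_{B^n(t)}\eta(f)J_f\\
&=-\int_{A(r,t)}\eta(f)J_f\\
&\le(1+K)^{n-1}\norm{df-\rho}_n^n\\
&\le CK^{n-1}\norm{d\rho}_{n/2}^n.
\end{align*}
Letting $\eta$ increase to the characteristic function of $U$ gives
\eqref{eq:main} by monotone convergence.
\end{proof}

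\begin{thebibliography}{9}

\bibitem{CG}
S.~Conti and A.~Garroni.
Sharp rigidity estimates for incompatible fields as a consequence of the
Bourgain Brezis div-curl result.
\emph{C. R. Math. Acad. Sci. Paris}, 359(2):155--160, 2021.

\bibitem{FG}
I.~Fonseca and W.~Gangbo.
\emph{Degree theory in analysis and applications}.
Oxford University Press, 1995.

\bibitem{IL}
T.~Iwaniec and A.~Lutoborski.
Integral estimates for null Lagrangians.
\emph{Arch. Rational Mech. Anal.}, 125(1):25--79, 1993.

\bibitem{MM}
M.~Marcus and V.~J. Mizel.
Transformations by functions in Sobolev spaces and lower semicontinuity for
parametric variational problems.
\emph{Bull. Amer. Math. Soc.}, 79:790--795, 1973.

\bibitem{PR}
P.~Pankka and K.~Rajala.
Quasiconformal extension fields.
\emph{Calc. Var. Partial Differential Equations}, 42:73--91, 2011.
Statement numbers refer to arXiv:1006.2259.

\bibitem{Stein}
E.~M. Stein.
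\emph{Singular integrals and differentiability properties of functions}.
Princeton University Press, 1970.

\bibitem{Sullivan}
D.~Sullivan.
Hyperbolic geometry and homeomorphisms.
In \emph{Geometric topology (Athens, Ga., 1977)}, pages 543--555.
Academic Press, 1979.

\bibitem{TV}
P.~Tukia and J.~V\"ais\"al\"a.
Lipschitz and quasiconformal approximation and extension.
\emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 6:303--342, 1981.

\end{thebibliography}

\end{document}
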